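\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\theoremstyle{plain}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
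\newcommand{\res}{\mathrm{res}}
\newcommand{\cat}{\mathrm{Cat}_\infty}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\CMon}{CMon}
\DeclareMathOperator*{\colim}{colim}

\title{Six-Functor Formalisms with\\ Enough Suave and Prim Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dauser and Kuijper proved Scholze's conjecture that a six-functor formalism is determined by its inverse images and tensor products when every $!$-able morphism factors into a cohomologically \'etale and a cohomologically proper one. We replace this hypothesis on morphisms by a much weaker one on objects: it suffices that the unit objects are colimits of suave objects, or of prim objects. We describe all morphisms out of such a formalism and prove a corresponding existence theorem. As a consequence, given inverse images and tensor products admit at most one extension built from suave objects and at most one built from prim objects. An example on an ordinary category shows that both can exist and be different.
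\end{abstract}

\tableofcontents

\section{Introduction}

Consider \'etale sheaves on schemes, or sheaves on locally compact Hausdorff spaces. In both cases the categories $\D(X)$, their tensor products and the inverse images $f^*$ are easy to define. They form a functor $\D^*:\C^\op\to\CAlg(\cat)$, which we call the \emph{pullback formalism}. The exceptional direct images $f_!$, for $f$ in a class $E$, are constructed afterwards. The outcome is a lax symmetric monoidal functor
$$\D:\Corr(\C,E)\to\cat,$$
and one would like to know that this second step involves no choice.

\begin{question}
Which six-functor formalisms are determined by their pullback formalisms?
\end{question}

Dauser and Kuijper \cite[Theorem 1.3]{DK} give an answer that was conjectured by Scholze \cite{Sch}. They assume that every morphism in $E$ is truncated and factors as $p\circ j$, with $j$ in a class $I$ of cohomologically \'etale morphisms and $p$ in a class $P$ of cohomologically proper ones. They show that $\D$ is then determined by $\D^*$, and that it comes from the construction of Liu--Zheng and Mann \cite{LZ,Man}.

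\subsection{Uniqueness}

Let $f:X\to Y$ be in $E$. An object $B\in\D(X)$ is \emph{$f$-suave} if the functor $r_B=B\otimes f^*(-)$ has a left adjoint in the $2$-category of kernels, and \emph{$f$-prim} if it has a right adjoint there. In either case the adjoint has the form
$$a_B=f_!(B^\vee\otimes-).$$
Now $r_B$, and hence $a_B$, depends only on $\D^*$. So if $1_X$ is a colimit of objects $B^\vee$, the functor $f_!$ can be recovered from $\D^*$. We prove that all coherence data can be recovered as well.

We say that $\D$ has \emph{enough suave and prim objects} if $E$ is generated, under composition, base change and suave covers of the source, by
\begin{itemize}
\item the monomorphisms in $E$, on which we impose no condition, and
\item the morphisms $f:X\to Y$ such that $1_X$ is a colimit of $f$-suave objects or a colimit of $f$-prim objects.
\end{itemize}
See Definition \ref{def:generate}. Throughout, the morphisms in $E$ are truncated.

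\begin{theorem}[Theorem \ref{thm:unique}]
Let $\D$ have enough suave and prim objects. For every formalism $\D'$, the restriction map
$$\Map(\D,\D')\to\Map(\D^*,\D'^*)$$
is an inclusion of connected components. A morphism $\alpha$ lies in its image if and only if it preserves suave objects, prim objects and the objects $j_!1$ for monomorphisms $j$, and commutes with the functors $a_B$. It suffices to check this on a generating collection.
\end{theorem}

The hypothesis can hold even when no morphism other than a monomorphism is suave or prim, let alone cohomologically \'etale or proper (Example \ref{ex:padic}). There is also a counterpart of the Liu--Zheng construction.

\begin{theorem}[Theorem \ref{thm:exist}]
Let $A$ be a pullback formalism with two collections of objects $B$, for which $r_B$ has a left, respectively right, adjoint $a_B$. Assume that these adjoints satisfy base change and the projection formula and commute with each other. For each $f:X\to Y$ in $E$, suppose given a functor $\varepsilon_f$ which is a composite of colimits of such adjoints, and is inverse to $f^*$ if $f$ is invertible. Assume that the base changes of $\varepsilon_f$ to both projections $X\times_YX\to X$ send $\varepsilon_{\Delta_f}(1)$ to $1$. Then $A$ extends uniquely to a formalism in which the given objects are suave, respectively prim, and $f_!\simeq\varepsilon_f$.
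\end{theorem}

No compatibility of the $\varepsilon_f$ with composition is assumed. Together, the two theorems contain the theorem of Dauser and Kuijper (Corollary \ref{cor:DK}).

The best one could hope for is uniqueness with no reference to a chosen collection of morphisms or objects. This holds if only one of the two kinds of object is used, and it fails otherwise. We say that $\D$ is of \emph{suave type} if no prim objects are needed above, and of \emph{prim type} if the only suave objects needed are the units of suave monomorphisms, such as open immersions.

\begin{theorem}[Theorem \ref{thm:types} and Example \ref{ex:braid}]
A pullback formalism has at most one extension of suave type and at most one of prim type, in each case up to a contractible space of choices. There is a presentable stable pullback formalism on an ordinary category for which both extensions exist and are not isomorphic.
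\end{theorem}

We also show that for general six-functor formalisms the restriction map is not even injective on $\pi_0$ (Example \ref{ex:witt}). Truncatedness cannot be omitted either, by \cite[Example 4.1]{DK}.

\subsection{Other uniqueness results}

Cnossen, Lenz and Linskens \cite{CLL25} prove a universal property for the $(\infty,2)$-category of correspondences attached to a factorisation $E=P\circ I$. Carmeli, Kapon and Nissan \cite{CKN} need no factorisation. They start from a given formalism and extend it uniquely to the $(\infty,2)$-category attached to its proper and \'etale morphisms. Fisher \cite{Fis} identifies the universal exchange theorem and uses it to make Poincar\'e duality coherent. Heyer and Mann \cite{HM} extend a given formalism to stacks. All of these work with distinguished morphisms. We know of no earlier result that recovers a formalism from its suave or prim objects. These objects go back to Lu--Zheng \cite{LuZ} and Fargues--Scholze \cite{FS}, and we follow the treatment in \cite{Sch,HM}.

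Our proof does not use the gluing theorem of Liu and Zheng. We show that a suitable category of $\D^*$-modules is $E$-semiadditive. By \cite{CLL24}, each of its objects then carries unique coherent transfers. The idea of applying semiadditivity one categorical level up is taken from Harpaz \cite{Har}, who builds on Hopkins--Lurie \cite{HL}. Ambidexterity of categorified formalisms is discussed in \cite{Sch}. The interpretation of formalisms as $E$-commutative monoids, and a related idempotent algebra, appear in \cite{CKN}.

\subsection{Notation}

We fix a small $\infty$-category $\C$ with finite limits. We also fix a class $E$ of truncated morphisms which contains the isomorphisms and is stable under composition, base change and passage to diagonals. We write $2$-category for $(\infty,2)$-category.

The symbol $\V$ denotes one of two symmetric monoidal $\infty$-categories:
\begin{itemize}
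\item $\cat$ with the cartesian product;
\item cocomplete $\infty$-categories and colimit-preserving functors, with Lurie's tensor product.
\end{itemize}
Both are presentably symmetric monoidal in a suitable universe \cite[\S\S4.8.1, 4.8.4]{HA}. In the first case, colimits of objects or of functors are always understood to be indexed by a point.

A \emph{formalism} is a lax symmetric monoidal functor $\Corr(\C,E)\to\V$, and a \emph{pullback formalism} is a functor $\C^\op\to\CAlg(\V)$. Six-functor formalisms are the formalisms for which the usual right adjoints exist. They form a full subcategory and need no separate treatment.

\section{Suave and prim objects}

\subsection{Modules}

A \emph{$\C$-category} is a functor from $\C^\op$ to large $\infty$-categories. For $Y\in\C$ put
$$\PP(Y)=\Fun((\C_{/Y})^\op,\V),\qquad \QQ(Y)=\Fun(\Corr(\C_{/Y},E),\V),$$
both with Day convolution. Let $g:Y'\to Y$. On opposite slices and on correspondences alike, base change along $g$ is symmetric monoidal and left adjoint to the forgetful functor. Hence restriction $\res_g$ along the forgetful functor is left Kan extension along base change. In particular it is symmetric monoidal. It has a left adjoint, and a right adjoint $\Pi_gM=M(Y'\times_Y-)$ satisfying base change. It also preserves internal Homs. Indeed, it suffices to check this on corepresentables $h_W$, where $\iHom(h_W,N)=N(W\times_Y-)$.

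So $\PP$ and $\QQ$ are $\C$-categories. Restriction $U:\QQ\to\PP$ commutes with $\res$ and $\Pi$. Its left adjoint $L$ is symmetric monoidal and commutes with $\res$. For $M$ over $Y$ and $T\to Y$, we write $M_T$ for the restriction and $M^T=M(T\times_Y-)$.

A pullback formalism $A$ is a commutative algebra in $\PP(\pt)$, and a formalism $\D$ is a commutative algebra in $\QQ(\pt)$. We put
$$\X(Y)=\Mod_{A_Y}(\PP(Y)),\qquad \Mod_\D(Y)=\Mod_{\D_Y}(\QQ(Y)).$$
These are $2$-categories, with cotensors $N^{[1]}=\Fun([1],N(-))$. Colimits in their Hom-categories are computed pointwise and are preserved by composition. We have $\Hom(A_Y,M)=M(Y)$. A morphism in $\X(Y)$ has an adjoint exactly when its components have adjoints in $\V$ that satisfy base change and the projection formula.

For $f:X\to Y$ in $E$, the object $X$ is self-dual in $\Corr(\C_{/Y},E)$. Therefore $N^X\simeq N\otimes_{\D_Y}\D_Y^X$ for every $\D_Y$-module $N$. Moreover $\Hom(\D_Y^X,\D_Y^{X'})\simeq\D(X\times_YX')$, with composition given by convolution. This is the $2$-category of kernels over $Y$. The forward correspondence gives a $\D$-linear morphism $f_!:N^X\to N$. For $B\in A(X)$ and $M\in\X(Y)$ we write
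$$r_B=B\otimes f^*(-):M\to M^X.$$

\begin{definition}
An object $B\in\D(X)$ is \emph{$f$-suave}, respectively \emph{$f$-prim}, if $r_B:\D_Y\to\D_Y^X$ has a left, respectively right, adjoint in $\Mod_\D(Y)$. The adjoint is $f_!(B^\vee\otimes-)$ for an object $B^\vee$, the \emph{dual} of $B$. The morphism $f$ is suave or prim if $1_X$ is.
\end{definition}

Up to transposing kernels, this is the definition of \cite[\S4.4]{HM}. Transposition also shows that $B^\vee$ is of the same kind as $B$, with dual $B$. When $g$ is suave we write $g_\natural$ for the left adjoint of $g^*$.

\subsection{Duality data}

\begin{definition}
A \emph{duality datum} $\Sigma$ on a pullback formalism $A$ consists of three classes, each stable under base change:
\begin{itemize}
\item two classes $\Sigma_s$ and $\Sigma_p$ of pairs $(f,B)$, with $f:X\to Y$ in $E$ and $B\in A(X)$;
\item a class $\Sigma_m$ of pairs $(j,e)$, with $j:Z\to Y$ a monomorphism in $E$ and $e\in A(Y)$.
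\end{itemize}
A formalism $\D$ with $\D^*=A$ \emph{realises} $\Sigma$ if the pairs in $\Sigma_s$ are suave, the pairs in $\Sigma_p$ are prim, and $e\simeq j_!1$ for all $(j,e)\in\Sigma_m$.
\end{definition}

\begin{definition}\label{def:generate}
Let $\D$ realise $\Sigma$. Let $\G\subseteq E$ be the smallest class with the following properties.
\begin{itemize}
\item[(G1)] It contains the isomorphisms and the monomorphisms occurring in $\Sigma_m$, and it is stable under composition and base change.
\item[(G2)] It contains $f:X\to Y$ if $1_X$ is the colimit of a diagram of duals $B_i^\vee$, where the pairs $(f,B_i)$ all lie in $\Sigma_s$ or all lie in $\Sigma_p$.
\item[(G3)] It contains $f:X\to Y$ if $\Delta_f\in\G$ and $1_X$ lies in the closure under colimits of objects $g_\natural c$, where $(g:Z\to X,1)\in\Sigma_s$, $c\in\D(Z)$, and $g,\Delta_g,fg\in\G$.
\end{itemize}
We say that $\Sigma$ \emph{generates} $\D$ if $\G=E$. If some $\Sigma$ does, then $\D$ has \emph{enough suave and prim objects}. It is of \emph{suave type} if one can take $\Sigma_p=\emptyset$. It is of \emph{prim type} if one can take $\Sigma_s$ to consist of pairs $(j,1)$ with $j$ a monomorphism.
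\end{definition}

To a duality datum we attach a subcategory of $\X$. In the following conditions on $M\in\X(Y)$, the object $T$ ranges over $\C_{/Y}$, and the pairs range over those in $\Sigma$ whose morphism has target $T$.
\begin{itemize}
\item[(M1)] For $(f,B)$ in $\Sigma_s$, respectively $\Sigma_p$, the morphism $r_B:M_T\to M_T^X$ has a left, respectively right, adjoint $a_B$ in $\X(T)$.
\end{itemize}
A morphism between modules satisfying (M1) is \emph{good} if it commutes with all the $a_B$. This means that the mates of its naturality squares with the $r_B$ are invertible. Condition (M1) passes to $M_T^X$, so if $A$ satisfies (M1) the next conditions make sense.
\begin{itemize}
\item[(M2)] The morphisms $a_B$ are good.
\item[(M3)] Every morphism $A_T\to M_T$ is good.
\item[(M4)] For $(j:Z\to T,e)\in\Sigma_m$, the composite
$$\lim(\cdots\xrightarrow{e\otimes-}M_T\xrightarrow{e\otimes-}M_T)\xrightarrow{\mathrm{pr}}M_T\xrightarrow{j^*}M_T^Z$$
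is an isomorphism.
\end{itemize}
Let $\M(Y)\subseteq\X(Y)$ consist of the modules satisfying (M1)--(M4), the good morphisms, and all $2$-morphisms between these. Under (M4) we put
\begin{equation}\label{eq:mono}
\varepsilon_j=\mathrm{pr}\circ(j^*\mathrm{pr})^{-1}:M_T^Z\to M_T.
\end{equation}

\begin{lemma}\label{lem:closure}
Suppose that $A$ satisfies (M1), (M2) and (M4).
\begin{enumerate}
\item $\M$ is stable under $\res_g$ and $\Pi_g$, and contains the units and counits of this adjunction.
\item $\M$ is stable under $N\mapsto N^{[1]}$. A morphism $M\to N^{[1]}$ is good if and only if both of its components are.
\item $\M(Y)$ contains $A_Y$ and every morphism from $A_Y$ to an object of $\M(Y)$.
\item Good morphisms are closed under colimits, and $\varepsilon_j$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
Stability under restriction is part of the definition. For $g:Y'\to Y$ and $T\to Y$, put $T'=T\times_YY'$. Then $(\Pi_gM)_T=\Pi_{T'\to T}(M_{T'})$. The $2$-functor $\Pi_{T'\to T}$ preserves limits, and it sends the morphism $r$ of a base changed pair to that of the original pair. So $\Pi_g$ preserves (M1), (M2), (M4) and good morphisms. The unit and counit are given by inverse image functors, so they are good because the $a_B$ satisfy base change. A morphism $A_T\to\Pi_{T'\to T}(M_{T'})$ is the unit followed by the image of a morphism $A_{T'}\to M_{T'}$. So (M3) is preserved too, which proves (1).

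On $N^{[1]}$, adjoints, mates and limits are computed componentwise, which gives (2). Multiplication by an object of $A$ is good by the projection formula. Hence $A$ satisfies (M3), which gives (3).

The mate attached to a morphism $\varphi$ is natural in $\varphi$, and its source and target preserve colimits in $\varphi$. This proves the first half of (4). The tower in (M4) consists of good morphisms. Its limit therefore satisfies (M1), with adjoints computed termwise, and $\mathrm{pr}$ is good.
\end{proof}

\begin{definition}
Let $A$ satisfy (M1), and let $\D'$ be a formalism. A morphism of pullback formalisms $\alpha:A\to\D'^*$ is \emph{$\Sigma$-compatible} if $\D'$ realises $\alpha(\Sigma)$ and $\alpha$ is good as a morphism of $A$-modules.
\end{definition}

\begin{lemma}\label{lem:compatible}
\leavevmode
\begin{enumerate}
\item If $\alpha$ is $\Sigma$-compatible, the forgetful functor $\Mod_{\D'}\to\X$ lands in $\M$. On $\D'$-modules we have $\varepsilon_j\simeq j_!$.
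\item If $\D$ realises $\Sigma$, then every morphism $\D\to\D'$ restricts to a $\Sigma$-compatible morphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On a $\D'_T$-module $N$, the morphism $r_B$ is $N\otimes_{\D'_T}r_{\alpha B}$. It has the adjoint $N\otimes_{\D'_T}a_{\alpha B}$, which is $\D'$-linear and natural in $N$. So (M1) holds, all $\D'$-linear morphisms are good, and (M2) holds. A morphism $A_T\to N$ is $\alpha$ followed by a $\D'$-linear morphism, which gives (M3).

For $(j,e)\in\Sigma_m$, multiplication by $e$ on $N$ is $j_!j^*$, and $j^*j_!\simeq\id$ by base change. Interleaving the tower with copies of $N^Z$ identifies its limit with $N^Z$ and $\mathrm{pr}$ with $j_!$. This proves (M4) and the last claim.

(2) Extension of scalars is a $2$-functor taking $r_B$ to $r_{\alpha B}$, and $\alpha$ commutes with $j_!$. So $\D'$ realises $\alpha(\Sigma)$. The morphism $\D\to\D'$ is $\D$-linear, hence good by (1) applied to the identity of $\D^*$.
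\end{proof}

Some commutations are automatic.

\begin{lemma}\label{lem:automatic}
\leavevmode
\begin{enumerate}
\item A right adjoint in $\X(Y)$ between modules satisfying (M1) commutes with the $a_B$ coming from $\Sigma_p$. The dual statement holds for left adjoints and $\Sigma_s$.
\item Let $(j,1)\in\Sigma_s$ with $j$ a monomorphism. Every morphism $\varphi$ in $\X(Y)$ between objects of $\M(Y)$ commutes with $j_\natural$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the mate in question is the conjugate of the isomorphism commuting $r_B$ with the left adjoint.

For (2), the unit $\id\to j^*j_\natural$ is invertible by base change. So it suffices to see that the counit is invertible at $\varphi(j_\natural m)$. By (M3), the counit at any object $n$ is $(j_\natural1\to1)\otimes n$. It is invertible at $j_\natural m$, and $\varphi$ is linear.
\end{proof}

\section{Semiadditive categories of modules}

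A $\C$-category has \emph{$E$-limits}, respectively \emph{$E$-colimits}, if the restriction functors along $E$ have right, respectively left, adjoints satisfying base change. It is \emph{semiadditive} if it has both and they commute, that is, if the double Beck--Chevalley maps of cartesian squares in $E$ are invertible. For $\Y$ with $E$-limits, let $\CMon(\Y)$ be the $\C$-category of $E$-limit preserving $\C$-functors from $Y\mapsto\Corr(E_{/Y})$ to $\Y$.

We use the following results from \cite{CLL24}. They are the characterisation of semiadditivity and the first three theorems in the introduction of that paper, for the topos of presheaves on $\C$. For part (2) in this form, see also \cite[\S1.3]{CKN}.

\begin{theorem}[Cnossen--Lenz--Linskens]\label{thm:CLL}
\leavevmode
\begin{enumerate}
\item $\CMon(\Y)$ is semiadditive. Every $E$-limit preserving functor from a semiadditive $\C$-category to $\Y$ lifts uniquely to an $E$-limit preserving functor to $\CMon(\Y)$. The evaluation $\CMon(\Y)\to\Y$ is an equivalence if $\Y$ is semiadditive.
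\item There is an equivalence $\QQ\simeq\CMon(\PP)$ over $\PP$.
\end{enumerate}
\end{theorem}

We need a linear version of (2). Let $A$ be a pullback formalism, and put $R=LA$ and $\N=\Mod_R$. Commutative algebras in $\N(\pt)$ are formalisms $\D'$ together with a morphism $A\to\D'^*$.

\begin{lemma}\label{lem:linear}
For every formalism $\D$, the $\C$-category $\Mod_\D$ is semiadditive. The forgetful functor $U:\N\to\X$ induces an equivalence $\N\simeq\CMon(\X)$.
\end{lemma}
\begin{proof}
The functor $\Mod_\D\to\QQ$ is conservative and commutes with the $\Pi_g$. Its right adjoint $\iHom(\D,-)$ commutes with restriction, so it also commutes with the left adjoints of restriction. Hence $\Mod_\D$ inherits semiadditivity from $\QQ$.

The forgetful functors $\N\to\QQ$ and $\X\to\PP$ have the right adjoints $\iHom(R,-)$ and $\iHom(A,-)$. All four are $\C$-functors preserving $E$-limits. Since $L$ is symmetric monoidal, $U\iHom(R,-)\simeq\iHom(A,U-)$, so the square formed with the two functors $U$ is right adjoinable. Apply the $2$-functor $\CMon$ to this square. By Theorem \ref{thm:CLL} we obtain a functor $\N\to\CMon(\X)$ over $\QQ\simeq\CMon(\PP)$, which commutes with the right adjoints of the two functors to $\QQ$.

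Over each $Y$, these two functors are conservative and preserve limits, because limits in $\CMon$ are computed pointwise. They are therefore comonadic, with the same comonad. We conclude by the dual of \cite[Corollary 4.7.3.16]{HA}.
\end{proof}

\begin{proposition}\label{prop:extend}
Let $\Sigma$ be a duality datum such that $A$ satisfies (M1), (M2) and (M4). Suppose that $\M$ is semiadditive. Then there is a formalism $\D$ with $\D^*\simeq A$ and the following properties.
\begin{enumerate}
\item The inclusion $\M(Y)\to\X(Y)$ lifts to a $2$-functor $\M(Y)\to\Mod_\D(Y)$ which sends $A_Y^X$ to $\D_Y^X$.
\item For every $\Sigma$-compatible $\alpha:A\to\D'^*$, the anima of extensions of $\alpha$ to a morphism $\D\to\D'$ is contractible.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:closure}(1), the inclusion $\M\to\X$ preserves $E$-limits. So $\CMon(\M)$ is a subcategory of $\CMon(\X)$, which corresponds to a subcategory $\N_0\subseteq\N$ by Lemma \ref{lem:linear}. It has three properties.
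\begin{itemize}
\item[(a)] $U:\N_0\to\M$ is an equivalence, because $\M$ is semiadditive.
\item[(b)] A morphism $\varphi$ of $\N$ between objects of $\N_0$ lies in $\N_0$ as soon as $U\varphi$ is good. Indeed, its components in $\CMon(\X)$ are the morphisms $(U\varphi)_T^X$.
\item[(c)] Let $F:\Y\to\N$ preserve $E$-limits, with $\Y$ semiadditive. If $UF$ lands in $\M$, then $F$ lands in $\N_0$. This is the uniqueness of lifts in Theorem \ref{thm:CLL}(1).
\end{itemize}
By (c) and Lemma \ref{lem:closure}(2), $\N_0$ is stable under $N\mapsto N^{[1]}$. Apply (a) and (b) to the targets $N$ and $N^{[1]}$. This shows that (a) remains true when $\N_0$ is given all $2$-morphisms of $\N$.

Let $\D\in\N_0(\pt)$ be the object over $A$, and let $u:R\to\D$ be adjoint to the identity of $A$. For $N\in\N_0(T)$, Lemma \ref{lem:closure}(3) and (b) give
$$\Hom_{\N(T)}(\D_T,N)\simeq\Hom_{\X(T)}(A_T,UN)=N(T).$$
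Restriction preserves internal Homs. Hence every $N\in\N_0(Y)$ is \emph{local}, in the sense that $u$ induces an isomorphism $\iHom_R(\D_Y,N)\to N$.

The local objects are those that are local for the morphisms $u\otimes W$ with $W\in\N(Y)$. So they form a symmetric monoidal localisation of $\N(Y)$ \cite[Proposition 2.2.1.9]{HA}. Since $u$ is a local equivalence with local target, $\D_Y$ is the unit of this localisation. Thus $\D$ has a unique commutative algebra structure with unit $u$, and it is initial among local commutative algebras in $\N(\pt)$. The algebra map $A\to\D^*$ is an isomorphism. Every local object is uniquely a $\D$-module, and this gives (1).

If $\alpha$ is $\Sigma$-compatible, then $\Mod_{\D'}\to\N$ lands in $\N_0$ by Lemma \ref{lem:compatible}(1) and (c). So $\D'$ is local, and (2) follows.
\end{proof}

\section{Scholze's conjecture for suave and prim objects}

We keep the assumption that $A$ satisfies (M1), (M2) and (M4). It remains to give conditions under which $\M$ is semiadditive.

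\subsection{Operations}

Let $f:X\to Y$ be in $E$. We regard $T\mapsto\M(T)$ and $T\mapsto\M(X\times_YT)$ as presheaves of $2$-categories on $\C_{/Y}$, with the morphisms $\res_f$ and $\Pi_f$ between them. Natural transformations and adjunctions are meant in this sense: they are $2$-natural and compatible with restriction. We call $f$ \emph{ambidextrous} if $\Pi_f$ is left adjoint to $\res_f$. Such morphisms are closed under composition.

\begin{lemma}\label{lem:semiadd}
If every morphism in $E$ is ambidextrous, then $\M$ is semiadditive.
\end{lemma}
\begin{proof}
The adjunctions $\Pi_f\dashv\res_f$ provide $E$-colimits. The colimit functor along $f$ is the $\C_{/Y}$-functor $\Pi_f$. This is also a right adjoint, so it preserves $E$-limits.
\end{proof}

An \emph{operation} for $f$ is a natural transformation $\varepsilon:\Pi_f\res_f\to\id$, that is, a natural good morphism $\varepsilon_M:M^X\to M$. Operations can be base changed and composed. They admit colimits, computed pointwise, by Lemma \ref{lem:closure}(4). The morphisms \eqref{eq:mono} form an operation for $j$.

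The adjoints $a_B$ are operations too. A natural transformation of $2$-functors has an adjoint if its components do and the mates of its naturality squares are invertible \cite[Theorem 4.6]{Hau}. Adjoints in a limit of $2$-categories are detected termwise. So (M1), (M2) and the definition of good morphisms show that the natural transformation $r_B:\id\to\Pi_f\res_f$ has an adjoint $a_B$. Passing to adjoints is contravariantly functorial. Hence a diagram $B:I^\op\to A(X)$, with all $(f,B_i)$ in $\Sigma_s$ or all in $\Sigma_p$, defines an operation
\begin{equation}\label{eq:colim}
\colim_{i\in I}a_{B_i}.
\end{equation}

Let $p_1,p_2:X\times_YX\to X$ be the projections. An operation $\varepsilon'$ for $\Delta_f$ gives a natural transformation
\begin{equation}\label{eq:eta}
\eta:\id\simeq\Pi_{p_1}\Pi_{\Delta_f}\res_{\Delta_f}\res_{p_2}\xrightarrow{\varepsilon'}\Pi_{p_1}\res_{p_2}\simeq\res_f\Pi_f.
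\end{equation}
The next lemma reduces the triangle identities to a condition on two objects.

\begin{lemma}\label{lem:triangle}
Let $\varepsilon$ be an operation for $f$ and $\eta:\id\to\res_f\Pi_f$ any natural transformation. Put $\delta=\eta_{A_X}(1)\in A(X\times_YX)$. Let $u_1,u_2\in A(X)$ be the images of $\delta$ under the component of $\varepsilon_{A_Y}$ at $X$ and the component of $\varepsilon_{A_Y^X}$ at $Y$. If $u_1$ and $u_2$ are invertible, then $\eta$ is the unit of an adjunction $\Pi_f\dashv\res_f$.
\end{lemma}
\begin{proof}
It suffices to show that the two triangle composites
$$t_1:\res_f\to\res_f,\qquad t_2:\Pi_f\to\Pi_f$$
are invertible. By construction, $t_1(A_Y)$ sends $1$ to $u_1$ and $t_2(A_X)$ sends $1$ to $u_2$.

Consider the component of $t_1(N)$ at $s:T\to X$, an endofunctor of $N(T)$. By compatibility with restriction, we may compute it after base change along $T\to Y$, where $s$ becomes a section. By Lemma \ref{lem:closure}(3), $N(T)=\Hom_{\M(T)}(A_T,N_T)$. Naturality of $t_1$ on this Hom-category identifies the component with $s^*u_1\otimes-$, which is an equivalence.

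Similarly, the component of $t_2(M)$ at $T\to Y$ is an endofunctor of $M(X')$, where $X'=X\times_YT$. Naturality on $\Hom_{\M(X')}(A_{X'},M_{X'})=M(X')$ identifies it with multiplication by the pullback of $u_2$. The same arguments apply to every base change of $f$.
\end{proof}

\subsection{Uniqueness}

Let $\D$ realise $\Sigma$, and put $A=\D^*$. By Lemma \ref{lem:compatible}(1), all $\D$-modules and $\D$-linear morphisms lie in $\M$. We call an operation $\varepsilon$ for $f:X\to Y$ \emph{standard} if, for every $T\to Y$ and every $\D_T$-module $N$, there is an isomorphism $\varepsilon_N\simeq f_!$ in $\X(T)$. We require no coherence of these isomorphisms.

Suppose that $\Delta_f$ has a standard operation, and let $\eta_f$ be the resulting transformation \eqref{eq:eta}. On a $\D_X$-module it is given at $T\to X$ by exceptional direct image along the graph $T\to X\times_YT$. In particular $\delta\simeq\Delta_{f!}1$. If $f$ has a standard operation as well, then $u_1$ and $u_2$ are the exceptional direct images of $\delta$ along the two projections, so both are $1$. Lemma \ref{lem:triangle} gives:
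\begin{equation}\label{eq:standard}
\text{if $f$ and $\Delta_f$ have standard operations, then $\eta_f$ exhibits $\Pi_f\dashv\res_f$.}
\end{equation}

\begin{proposition}\label{prop:standard}
Every morphism in $\G$ has a standard operation.
\end{proposition}
\begin{proof}
We check that the morphisms with a standard operation satisfy (G1)--(G3).

\emph{(G1).} Composites and base changes of standard operations are standard. The operations $\varepsilon_j$ are standard by Lemma \ref{lem:compatible}(1).

\emph{(G2).} A diagram $B_i^\vee$ with colimit $1_X$ is a diagram of $\D$-linear morphisms $f_!(B_i^\vee\otimes-)$ with colimit $f_!$. Their adjoints form a diagram $r_{B_i}$, so we obtain a diagram $B:I^\op\to A(X)$. Evaluation at a module $N$ is a $2$-functor, so it commutes with passing to adjoints. It therefore takes the diagram of operations $a_{B_i}$ to the original diagram tensored with $N$. Hence \eqref{eq:colim} is standard.

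\emph{(G3).} Now $\Delta_f$ has a standard operation, and so do $g$, $\Delta_g$ and $fg$ for each of the morphisms $g:Z\to X$ involved. We claim that
$$\Theta_M:\Hom_{\M(Y)}(\Pi_fM,N)\to\Hom_{\M(X)}(M,\res_fN),\qquad\varphi\mapsto\res_f(\varphi)\circ\eta_f,$$
is an equivalence for all $M$ and $N$. This functor preserves colimits and is $2$-natural in $M$.

First let $M=\Pi_gM'$. Composing $\eta_g$ with $\eta_f$ gives a natural transformation $\eta:\id\to\res_{fg}\Pi_{fg}$. It sends $1$ to its exceptional direct image along $Z\to Z\times_XZ\to Z\times_YZ$. Apply Lemma \ref{lem:triangle} with the standard operation for $fg$. It shows that $\eta$ is a unit. By \eqref{eq:standard}, $\eta_g$ is a unit as well. So $\Theta_{\Pi_gM'}$ is an equivalence, by two-out-of-three.

Now let $M$ be arbitrary. For $K\in A(X)$ write $\mu_K$ for the endomorphism $K\otimes-$ of $M$. By (M3),
$$\mu_{g_\natural c}\simeq t\circ g^*,\qquad\text{where }t=g_\natural(c\otimes-):M^Z\to M.$$
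For $\varphi,\psi:\Pi_fM\to N$, the adjunction $g_\natural\dashv g^*$ in $\M(X)$ gives
$$\Map(\varphi\circ\Pi_f\mu_{g_\natural c},\psi)\simeq\Map(\varphi\circ\Pi_ft,\ \psi\circ\Pi_fg_\natural),$$
and there is a compatible isomorphism after applying $\Theta$. The right-hand side concerns $M^Z=\Pi_gM_Z$, for which the claim is known. So $\Theta_M$ is an isomorphism on $\Map(\varphi\circ\Pi_f\mu_K,\psi)$ when $K=g_\natural c$. The objects $K$ with this property are closed under colimits, so they include $1_X$. Thus $\Theta_M$ is fully faithful, and its image is closed under colimits. For any $\beta:M\to\res_fN$, the image contains $\beta\circ t\circ g^*$, since $\beta\circ t$ is in the image of $\Theta_{M^Z}$. So it contains $\beta$. This proves the claim.

The hypotheses of (G3) are stable under base change, so the claim also holds over every $T\to Y$. Hence $\eta_f$ is the unit of an adjunction, whose counit $\varepsilon$ is an operation for $f$. On a $\D$-module $N$, both $\varepsilon_N$ and $f_!$ are sent by $\Theta$ to the identity. So $\varepsilon$ is standard.
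\end{proof}

\begin{theorem}\label{thm:unique}
Let $\Sigma$ generate $\D$. For every formalism $\D'$, the map
$$\Map(\D,\D')\to\Map(\D^*,\D'^*)$$
is the inclusion of the components of $\Sigma$-compatible morphisms. In particular, any formalism that extends $\D^*$ and realises $\Sigma$ is uniquely isomorphic to $\D$ as an extension of $\D^*$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:standard} and \eqref{eq:standard}, every morphism in $E$ is ambidextrous. So $\M$ is semiadditive, and Proposition \ref{prop:extend} yields a formalism $\D_0$. The identity of $\D^*$ is $\Sigma$-compatible, so it extends to a morphism $\D_0\to\D$. This is an isomorphism because $U$ is conservative. Hence the fibre over a compatible morphism is contractible. The other fibres are empty by Lemma \ref{lem:compatible}(2).
\end{proof}

\begin{theorem}\label{thm:types}
Let $\D$ and $\D'$ be both of suave type or both of prim type. Then every isomorphism $\D^*\simeq\D'^*$ extends uniquely to an isomorphism $\D\simeq\D'$.
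\end{theorem}
\begin{proof}
Identify both pullback formalisms with $A$. Choose generating data $\Sigma$ and $\Sigma'$ of the given type, and let $\M$ be attached to $\Sigma$. By Theorem \ref{thm:unique} applied to $\D'$, it suffices to show that $\D$ realises $\Sigma'$.

Let $j$ be a monomorphism, and let $e$ and $e'$ be the objects $j_!1$ in the two formalisms. Both restrict to $1$ along $j$. The two projection formulas then give $e\simeq e\otimes e'\simeq e'$. This handles $\Sigma'_m$.

For a pair $(f,B')$ in $\Sigma'_s$ or $\Sigma'_p$, the formalism $\D'$ provides an adjoint $a_{B'}:A_Y^X\to A_Y$ in $\X(Y)$. We claim that it is good for $\Sigma$. It commutes with the adjoints on the same side by Lemma \ref{lem:automatic}(1). Adjoints on opposite sides occur only in prim type, and then one of the two is $j_\natural$ for a monomorphism $j$. The commutation of a left with a right adjoint is the invertibility of a single double mate, whichever of them is regarded as the morphism. So Lemma \ref{lem:automatic}(2), applied to $\Sigma$ or to $\Sigma'$, proves the claim.

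The adjunction between $r_{B'}$ and $a_{B'}$ thus lives in $\M(Y)$. By the proof of Theorem \ref{thm:unique}, Proposition \ref{prop:extend}(1) applies to $\D$ and lifts this adjunction to $\Mod_\D(Y)$. So $B'$ is suave, respectively prim, for $\D$.
\end{proof}

\subsection{Existence}

Let $\Sigma$ be a duality datum on $A$ with $\Sigma_m=\emptyset$, and suppose that $A$ satisfies (M1) and (M2). By Lemma \ref{lem:automatic}(1), this asks for adjoints $a_B$ satisfying base change and the projection formula, such that the left ones commute with the right ones.

A \emph{formula} for $f$ is a composite, along a factorisation of $f$ in $E$, of operations \eqref{eq:colim} and of inverses of $g^*$ for isomorphisms $g$. Given formulas $\varepsilon$ for $f$ and $\varepsilon'$ for $\Delta_f$, apply the base changes of $\varepsilon$ to the two projections $X\times_YX\to X$ to the object $\varepsilon'(1)$. We call the two resulting objects of $A(X)$ the \emph{defects} of $(\varepsilon,\varepsilon')$.

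\begin{theorem}\label{thm:exist}
Suppose that every morphism in $E$ is a composite of morphisms admitting a pair of formulas with invertible defects.
\begin{enumerate}
\item There is a formalism $\D$ that extends $A$ and realises $\Sigma$. It satisfies the conclusion of Theorem \ref{thm:unique}, so it is unique up to a contractible space of choices.
\item Suppose given a formula $\varepsilon_f$ for each $f\in E$, inverse to $f^*$ when $f$ is invertible. If all defects of the pairs $(\varepsilon_f,\varepsilon_{\Delta_f})$ are isomorphic to $1$, then $f_!\simeq\varepsilon_f$ for all $f\in E$.
\end{enumerate}
\end{theorem}
\begin{proof}
Given $(\varepsilon,\varepsilon')$, define $\eta$ by \eqref{eq:eta}. The $2$-functor $\Pi_f$ preserves adjoints and colimits of morphisms, so $\varepsilon_{A_Y^X}$ is computed by the base changed formula. Hence the objects $u_1,u_2$ of Lemma \ref{lem:triangle} are the defects. It follows that every morphism in $E$ is ambidextrous, and Proposition \ref{prop:extend} yields $\D$. By part (1) of that proposition, the adjunctions between $r_B$ and $a_B$ lift to $\Mod_\D$, so $\D$ realises $\Sigma$. Part (2) of it, with Lemma \ref{lem:compatible}(2), gives the rest of (1).

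For (2), the morphism $\varepsilon_f:A_Y^X\to A_Y$ is good, so it lifts to a $\D$-linear morphism. It is therefore $f_!(K\otimes-)$, where $K$ is the value of its component at $X$ on $\Delta_{f!}1$. By induction on the truncation level, $\Delta_{f!}\simeq\varepsilon_{\Delta_f}$. So $K$ is a defect, and $K\simeq1$.
\end{proof}

Conversely, suppose that a datum with $\Sigma_m=\emptyset$ generates a formalism using only (G1) and (G2). Then the standard operations in the proof of Proposition \ref{prop:standard} are formulas with trivial defects. So the hypothesis of Theorem \ref{thm:exist} is also necessary for such formalisms.

\subsection{Comparison to Nagata formalisms}

Let $(\C,E,I,P)$ be a Nagata set-up in the sense of \cite{DK}. In particular, $I$ and $P$ are stable under base change and diagonals, and $E=P\circ I$.

\begin{corollary}[Dauser--Kuijper]\label{cor:DK}
Restriction is an equivalence between the following $\infty$-categories.
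\begin{enumerate}
\item Formalisms in which the morphisms in $I$ are cohomologically \'etale and those in $P$ are cohomologically proper.
\item Pullback formalisms with left adjoints $j_\natural$ for $j\in I$ and right adjoints $p_*$ for $p\in P$ that satisfy base change and the projection formula and commute with each other. The morphisms are those commuting with these adjoints.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $\Sigma_s=\{(j,1):j\in I\}$, $\Sigma_p=\{(p,1):p\in P\}$ and $\Sigma_m=\emptyset$. A truncated morphism is cohomologically \'etale, respectively proper, exactly when it and its iterated diagonals are suave, respectively prim \cite[Lecture VI]{Sch}. So the formalisms in (1) are those realising $\Sigma$. They are generated by $\Sigma$, since here $1^\vee=1$. Theorem \ref{thm:unique} gives full faithfulness. The formulas $(j_\natural,\Delta_{j\natural})$ and $(p_*,\Delta_{p*})$ have trivial defects, so Theorem \ref{thm:exist} gives essential surjectivity.
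\end{proof}

\subsection{Examples}

\begin{example}\label{ex:padic}
Let $\C=\mathrm{Fin}^\op$ and let $E$ consist of all morphisms. Send a finite set $S$ to $\mathbb{Q}_p^S$, and restrict the usual formalism of sheaves of complexes on locally compact Hausdorff spaces. Every morphism is a composite of closed embeddings and projections $f:\mathbb{Q}_p\times Y\to Y$. The constant sheaf on $p^{-n}\mathbb{Z}_p\times Y$ is $f$-prim and is its own dual. The colimit of these sheaves is $1$, so the formalism is of prim type.

A morphism that is not a monomorphism has a fibre $\mathbb{Q}_p^k$ with $k\geq1$. It is not prim, because the constant sheaf on this fibre is not compact. It is not suave, because pullback from a point to this fibre does not preserve products. So the suave and prim morphisms of $\C$ generate only monomorphisms.
\end{example}

\begin{example}
Let $\C$ be the category of algebraic stacks of finite presentation over a noetherian scheme, and let $E$ consist of all morphisms. Let $\D$ be a formalism with values in presentable $\infty$-categories and colimit-preserving functors. Suppose that smooth morphisms are suave, and that pullbacks along a smooth covering family are jointly conservative. We claim that $\D$ is of suave type. By Theorem \ref{thm:types}, $\D$ is then determined by $\D^*$ among formalisms with these two properties.

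Take for $\Sigma$ all suave objects and all monomorphisms. Then $\G$ contains the monomorphisms and the smooth morphisms. Let $f:X\to Y$ have $\Delta_f\in\G$. Choose a smooth covering family $g_i:Z_i\to X$ by affine schemes, such that each $fg_i$ factors through a smooth morphism $V_i\to Y$ with $V_i$ affine. Then $fg_i$ is a closed immersion into an affine space over $V_i$ followed by a smooth morphism. Also $\Delta_{g_i}$ is a monomorphism. The objects $g_{i\natural}c$ generate $\D(X)$ under colimits, by conservativity. So $f\in\G$ by (G3). This applies first to representable $f$, whose diagonal is a monomorphism, and then to all $f$.

No assumption on proper morphisms, on homotopy invariance or on the invertibility of dualising objects was used.
\end{example}

\section{Failure of stronger statements}

Our first example shows that the two types in Theorem \ref{thm:types} cannot be merged. It also shows that a Nagata formalism can share its pullback formalism with a formalism that is not Nagata. It categorifies two of the four measures that Harman and Snowden \cite{HS} found for the group $\mathrm{Aut}(\mathbb{R},<)$.

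\begin{example}\label{ex:braid}
Let $\C=\mathrm{Fin}^\op$ and let $E$ consist of all morphisms. Stratify $\mathbb{R}^S$ by the relative order of the coordinates. Let $A(S)$ be the $\infty$-category of sheaves of complexes of abelian groups on $\mathbb{R}^S$ that are locally constant on strata. It is presentable and stable, and it is preserved by tensor products and inverse images.

Every morphism is a composite of closed embeddings of unions of strata and projections $q:\mathbb{R}^n\times\mathbb{R}\to\mathbb{R}^n$. A projection maps each stratum onto a stratum, as a trivial bundle whose fibre is a point or an open interval. So the usual functors $f_!$ preserve $A$ and define a six-functor formalism $\D$ extending it. The projections are suave, with $1^\vee=1[1]$, and the closed embeddings are monomorphisms. Hence $\D$ is of suave type.

We claim that the functors $f_*$ also preserve $A$, commute with colimits, and satisfy base change and the projection formula. This is clear for closed embeddings. For $q$, let $h:\mathbb{R}^n\to\mathbb{R}_{>0}$ be continuous, and put $K=\{(x,t):|t|\leq h(x)\}$. Let $F$ be a sheaf which is pulled back from $\mathbb{R}^n$ on each of the two regions $\pm t\geq h(x)$. Homotopy invariance on these regions gives
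$$q_*F\simeq(q|_K)_*(F|_K).$$
Any $h$ with $h(x)>\max_i|x_i|$ works for all objects of $A$ at once, and its pullbacks work for their pullbacks. The map $q|_K$ is proper and is a trivial stratified bundle over each stratum. The claim follows.

By Corollary \ref{cor:DK}, with $I$ the isomorphisms and $P=E$, there is a second extension $\D'$ of $A$ with $f_!\simeq f_*$. It is a six-functor formalism of prim type. For $f:\mathbb{R}\to\pt$ we have $f_!1=\mathbb{Z}[-1]$ in $\D$ and $f_!1=\mathbb{Z}$ in $\D'$. So $\D\not\simeq\D'$.
\end{example}

The second example shows that some hypothesis on $\D$ is needed even for injectivity on morphisms.

\begin{example}\label{ex:witt}
Let $\C=\mathrm{Fin}$ and let $E$ consist of all morphisms. A connective $\mathbb{E}_\infty$-ring $k$ defines a formalism $S\mapsto(\Omega^\infty k)^S$ with values in anima, in which $\otimes$ is multiplication and $f_!$ is summation over fibres. This construction is fully faithful, because commutative monoids form a symmetric monoidal localisation of $\Fun(\Corr(\mathrm{Fin}),\mathrm{Ani})$. The pullback formalism depends only on the multiplicative monoid $\Omega^\infty k$.

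The square-zero extension $\mathbb{Z}/p^2$ is the fibre product of two ring maps
$$d,d_0:\mathbb{F}_p\to\mathbb{F}_p\oplus\mathbb{F}_p[1].$$
They are not homotopic, since a homotopy would give a ring map $\mathbb{F}_p\to\mathbb{Z}/p^2$. They are homotopic as maps of multiplicative monoids, by the Teichm\"uller section. So they define distinct morphisms of formalisms with the same restriction.

Taking presheaves of anima on each value produces presentable six-functor formalisms. The two morphisms remain distinct, because the Yoneda embedding is fully faithful and compatible with the structure.
\end{example}

\section{Outlook}

Our hypothesis is sufficient for uniqueness, and Examples \ref{ex:braid} and \ref{ex:witt} rule out the two most optimistic statements. We have not found a necessary and sufficient condition.

\begin{question}
Is there an intrinsic description of the formalisms $\D$ such that $\Map(\D,\D')\to\Map(\D^*,\D'^*)$ is an inclusion of components for every $\D'$?
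\end{question}

Our proof uses the tensor product in Lemma \ref{lem:triangle}, and it uses finite limits in $\C$ to form Day convolutions. It therefore says nothing about the variants of \cite[Theorem 1.3]{DK} for two-functor formalisms or for categories without finite limits. We have also not addressed the conjectures of \cite{DK} on twists, which concern non-truncated morphisms.

\end{document}
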